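\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
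\allowdisplaybreaks

\begin{document}

\title{\bf Stein characterizations in high dimension and the sample complexity of goodness-of-fit testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests of fit built on Stein's identity need the hypothetical density only up to a constant, which matters most in high dimension. We determine how many observations they require there. We work in a nonparametric class of laws on $\R^d$ that contains all well-conditioned log-concave laws and many multimodal ones. The sample size that is necessary and sufficient to detect a fixed distance is $d^{\Theta(\sqrt d)}$ for total variation and relative entropy, and $d^{\Theta(d^{1/3})}$ for the Wasserstein distance. The ordinary kernel Stein statistic attains both orders, and the lower bounds hold for all tests. On the other hand, every test that evaluates the unnormalized density and finitely many of its derivatives only at the observations needs $d^{\Omega(d^{1/3})}$ observations to detect an error in the mean of a single coordinate. This holds even if hypothesis and alternative are strongly log-concave. The upper bounds follow from a sharp quantitative version of Stein's characterization.
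\end{abstract}

\section{Introduction}

Let $p$ be a smooth positive density on $\R^d$ with score $s_p=\nabla\log p$. According to the density approach to Stein's method, a random vector $X$ has density $p$ exactly when
\begin{equation}\label{stein}
 \E\big[\operatorname{div} f(X)+s_p(X)\cdot f(X)\big]=0
\end{equation}
for all smooth vector fields $f$ with compact support. For $d=1$, \cite{BE} turn \eqref{stein} into a fixed point equation for the distribution function and obtain from it a general recipe for tests of fit. For arbitrary $d$, \cite{CSG} and \cite{LLJ} let $f$ range over the unit ball of a reproducing kernel Hilbert space, which leads to the kernel Stein discrepancy. All of these statistics use the hypothesis only through its score at the observations, so no normalizing constant is needed. A characterization makes the tests consistent, but it does not say how large the sample has to be. Since normalizing constants are hard to compute mainly when $d$ is large, we ask how the sample size depends on $d$, and whether other tests could do with less.

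Earlier work treats neighbouring questions. Conditions under which Stein discrepancies control weak or Wasserstein convergence are given by \cite{GM}, \cite{GDVM}, \cite{BSGM} and \cite{KBGM}; see \cite{LMO} for an overview. \cite{VG} bound Wasserstein distances between smooth densities by kernel distances. Separation rates for kernel Stein tests are due to \cite{SGG} and \cite{HSB}. As in the classical minimax theory of \cite{IS}, these rates describe the dependence on the sample size when the hypothesis, and hence $d$, is fixed. For growing $d$, \cite{RRPSW} observe that kernel tests lose power, \cite{HLDG} find the limit laws of the kernel Stein statistic and study Gaussian shifts, and \cite{YZ} relate the growth of the sample size to the order of the moments that a kernel two-sample test can compare. We know of no earlier result that gives the required sample size as a function of $d$, uniformly over a nonparametric class of hypotheses and alternatives of the kind considered here.

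We consider laws with Lipschitz score that satisfy standard concentration conditions. For these, the number of observations needed to detect a distance $\varepsilon$ is as follows. Theorem \ref{main} gives the precise statement and the range of $\varepsilon$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
distance & tests allowed & sample size\\\hline
square root of relative entropy & all & $d^{\,\Theta(\sqrt d/\varepsilon)}$\\
total variation ($\varepsilon$ fixed) & all & $d^{\,\Theta(\sqrt d)}$\\
Wasserstein distance $W_2$ & all & $d^{\,\Theta((d/\varepsilon^2)^{1/3})}$\\
mean of the first coordinate & local & $d^{\,\Theta((d/\varepsilon^2)^{1/3})}$
\end{tabular}
\end{center}
A test is called local if it inspects the unnormalized density and finitely many of its derivatives at the observations only. One test attains all four orders, namely the kernel Stein test with Gaussian kernel and bandwidth $\sqrt d$.

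By the first three lines, omnibus testing is subexponential in $d$, and no test improves on the Stein test by more than a constant factor in the exponent. The last line shows what locality costs, because a test that knows the hypothetical law needs only $O(1+\varepsilon^{-2})$ observations to check a mean. Score-based methods are known to overlook the weights of well-separated modes [see \cite{WK} and \cite{LDG}]. The obstruction found here is different, as it occurs for log-concave densities with condition number at most $3$.

The upper bounds rest on the log-convexity of conditional expectations along the heat flow, which was discovered by \cite{KP} for log-concave measures. We identify the Stein discrepancy as a bound for such a quantity at time $d$ and interpolate down to small times. We then compare the two laws along the heat flow transport of \cite{KM}. The lower bounds use Ingster's method of random alternatives together with the planting argument known from random constraint satisfaction problems [see \cite{AC}]. Our alternatives are random polynomials of high degree, made log-concave by a dimension-free extension theorem. Polynomials of high degree also underlie the bound $d^{O(\sqrt d)}$ of \cite{KOS} for learning convex sets, and the recent lower bound of \cite{ZS} for sampling.

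Section \ref{notation} states the regularity conditions, and Section \ref{quant} contains the quantitative characterization. Sections \ref{lowerall} and \ref{lowerlocal} give the two lower bounds. In Section \ref{gof} we analyse the test for simple and composite hypotheses and deduce the table. The longer proofs are collected in the appendix.

\section{Notation and regularity conditions}\label{notation}

We write $P$ and $Q$ for laws on $\R^d$, $d\geq2$, with positive, twice continuously differentiable densities $p$ and $q$, and $\gamma$ for the standard normal law. Euclidean and Hilbert--Schmidt norms are denoted by $|\cdot|$, and operator norms by $\|\cdot\|$. The relative entropy and the relative Fisher information are
\[
 H(Q|P)=\int\log\frac qp\dd Q,\qquad I(Q|P)=\int|s_p-s_q|^2\dd Q .
\]
Further, $\TV$ is the total variation distance, with values in $[0,1]$, and $W_2$ is the quadratic Wasserstein distance. We put $\Delta(Q,P)=|\int x_1\dd Q-\int x_1\dd P|$, so that $\Delta\le W_2$.

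Fix a number $L\geq2$ that does not depend on $d$, and consider the following conditions on a law $P$.
\begin{itemize}
 \item[\bf(C1)] $\|\nabla^2\log p(x)\|\le L$ for all $x$.
 \item[\bf(C2)] The logarithmic Sobolev inequality $H(\,\cdot\,|P)\le\frac L2 I(\,\cdot\,|P)$ holds.
 \item[\bf(C3)] For all $t>0$ and $y\in\R^d$, the law $P^{t,y}$ with density proportional to $p(x)e^{-|x-y|^2/(2t)}$ satisfies $\Cov(P^{t,y})\preceq L\,\Id$.
\end{itemize}
Hypotheses are taken from the class $\cP$ of laws satisfying (C1) and (C2). Alternatives are taken from the class $\cQ$ of laws satisfying (C1) and (C3).

We use the following known facts. If $-\nabla^2\log p\succeq a\,\Id$ with $a>0$, then $P$ satisfies the Poincar\'e inequality $\Var_P(g)\le a^{-1}\int|\nabla g|^2\dd P$, and $H\le I/(2a)$. Condition (C2) implies the Poincar\'e inequality with constant $L$. Both inequalities pass to products with the same constant, and to images under an $A$-Lipschitz map with the constant multiplied by $A^2$ [see \cite{BGL}, Chapters 4 and 5]. By Theorems 1 and 3 of \cite{OV}, every $P\in\cP$ and every $Q$ with finite second moment satisfy
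\begin{equation}\label{ov}
 W_2(Q,P)\le L\sqrt{I(Q|P)},\qquad
 H(Q|P)\le W_2(Q,P)\sqrt{I(Q|P)}+\tfrac L2W_2(Q,P)^2 .
\end{equation}
The last summand can be omitted if $p$ is log-concave.

\begin{example}[\textbf{Log-concave distributions}]
If $L^{-1}\Id\preceq-\nabla^2\log p\preceq L\,\Id$, then $P\in\cP\cap\cQ$. This applies in particular to the class
\[
 \cG=\big\{P \,:\, p\in C^\infty,\ \tfrac12\Id\preceq-\nabla^2\log p\preceq\tfrac32\Id\big\},
\]
in which all our lower bounds are proved.
\end{example}

\begin{example}[\textbf{Multimodal distributions}]
Multiply a density from the previous example by $e^g$, where $g$ and $\|\nabla^2g\|$ are bounded. By the Holley--Stroock perturbation argument, (C1)--(C3) persist with a larger $L$ that depends only on the original $L$ and the two bounds. Products and rotations do not change $L$. Thus $\cP\cap\cQ$ contains laws with $2^d$ modes.
\end{example}

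The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $L$.

\section{A quantitative density approach identity}\label{quant}

Let $K(x,y)=\exp\big(-|x-y|^2/(2d)\big)$, and let $\mathcal H$ be its reproducing kernel Hilbert space. The bandwidth $\sqrt d$ has the order of the typical distance between two observations, as with the usual median rule. The kernel Stein discrepancy is
\[
 S(Q,P)=\big\|\,\E\big[s_p(X)K(X,\cdot)+\nabla_xK(X,\cdot)\big]\,\big\|_{\mathcal H^d},\qquad X\sim Q .
\]
It is the supremum of the left-hand side of \eqref{stein} over the unit ball of $\mathcal H^d$, and it is also defined for discrete $Q$. With an independent copy $X'$ of $X$, we have $S(Q,P)^2=\E\,h_p(X,X')$, where
\[
 h_p(x,y)=K(x,y)\Big(s_p(x)\cdot s_p(y)+\frac{(s_p(x)-s_p(y))\cdot(x-y)}{d}+1-\frac{|x-y|^2}{d^2}\Big).
\]
The characterization behind the kernel Stein test states that $S(Q,P)=0$ forces $Q=P$. The following theorem gives the corresponding statement when $S(Q,P)$ is merely small.

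\begin{theorem}\label{stability}
There is a constant $C=C(L)$ with the following property. Let $P\in\cP$, $Q\in\cQ$ and $C\le k\le d^{9/10}$. If $S(Q,P)\le d^{-Ck}$, then
\[
 I(Q|P)\le\frac{Cd}{k},\qquad H(Q|P)\le\frac{Cd}{k^2},\qquad W_2(Q,P)^2\le\frac{Cd}{k^3}.
\]
\end{theorem}

See Appendix \ref{proofstability} for the proof. The theorem does not assume that $Q$ is a small perturbation of $P$. For $k$ of order $d^{1/3}$, the two laws may be almost mutually singular.

\begin{remark}
The following heuristic explains the exponents. Let $P=\gamma$, and let $\log(q/p)$ be a Hermite polynomial of degree $k$ with variance $b^2$. Its gradient has mean square $kb^2$, and its Hessian has mean square about $k^2b^2$. Condition (C1) bounds the latter by $Cd$. This suggests that $H\approx b^2\le Cd/k^2$, $I\approx kb^2$ and $W_2^2\approx b^2/k$. The proof does not use such an expansion.
\end{remark}

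\section{Alternatives that no test detects}\label{lowerall}

By a test we mean a measurable function $\phi$ with values in $[0,1]$, which gives the probability of rejection. We write $\E_Q$ for the expectation when $X_1,\dots,X_n$ are independent with law $Q$.

\begin{theorem}\label{lower1}
There are absolute constants $c,C>0$ with the following property. Let $k$ be an integer with $C\le k\le d^{9/10}$, and let $n\le d^{ck}$. For every test $\phi$ based on $n$ observations there is a law $Q\in\cG$ with $\E_Q\phi\le\E_\gamma\phi+1/d$ and
\[
 H(Q|\gamma)\ge\frac{cd}{k^2},\qquad \TV(Q,\gamma)\ge1-e^{-cd/k^2},\qquad W_2(Q,\gamma)^2\ge\frac{cd}{k^3}.
\]
\end{theorem}

We construct the alternatives in Appendix \ref{random} and prove the theorem in Appendix \ref{prooflower1}. The hypothesis here is the standard normal law, so knowing the normalizing constant or simulating from the hypothesis does not help.

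\section{Alternatives that no local test detects}\label{lowerlocal}

We now let the hypothesis be presented by an unnormalized density $\bar p$, that is, by some positive multiple of $p$.

\begin{definition}[\textbf{Local tests}]
Let $r\geq1$. A local test of order $r$ is a test that is a function of
\[
 \big(X_i,\ \log\bar p(X_i),\ \nabla\log\bar p(X_i),\ \dots,\ \nabla^r\log\bar p(X_i)\big),\qquad i=1,\dots,n,
\]
the function being the same for all $\bar p$. We write $\phi_{\bar p}$ for the test applied to the hypothesis $\bar p$.
\end{definition}

The definition covers Stein tests with any Stein operator whose coefficients are functions of these derivatives. It allows any kernel, also one that is learned from these data, as well as aggregation, regularization and calibration by the wild bootstrap. It excludes procedures that evaluate $\bar p$ at further points, for instance by running a Markov chain.

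\begin{theorem}\label{lower2}
For each $r\geq1$ there are constants $c,C>0$, depending only on $r$, with the following property. Let $k$ be an integer with $C\le k\le d^{9/10}$, and let $n\le d^{ck}$. For every local test $\phi$ of order $r$ based on $n$ observations there are $P',P,Q\in\cG$, and unnormalized densities $\bar p'$ of $P'$ and $\bar p$ of $P$, such that
\[
 \Delta(Q,P)^2\ge\frac{cd}{k^3}\qquad\text{and}\qquad \E_Q\,\phi_{\bar p}\le\E_{P'}\,\phi_{\bar p'}+\frac1d .
\]
\end{theorem}

The proof is in Appendix \ref{prooflower2}. Thus a local test of level $\alpha$ on $\cG$ has power at most $\alpha+1/d$ for some pair in $\cG$ whose means differ by $c\sqrt d\,k^{-3/2}$.

\begin{remark}
The construction works as follows. Write $x=(u,z)$ with $u\in\R$. Under $P$, the conditional mean of $u$ given $z$ is roughly a small multiple of a rapidly oscillating function $\xi(z)$. The law $Q$ has the same conditional distributions, but it favours points $z$ near which $\xi$ looks as if a constant had been added to it. This shifts the mean of $u$. At the observations, the hypothesis is then indistinguishable from the law $P'$ in which the constant really has been added.
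\end{remark}

\section{Applications to goodness-of-fit testing}\label{gof}

\subsection{A test for simple and composite hypotheses}

Let $\cF\subset\cP$ be a family whose scores span a linear space of dimension at most $D$. A simple hypothesis has $D=1$, and an exponential family with $D-1$ parameters is another example. Let $Q_n$ be the empirical law of the sample, so that $S(Q_n,P)^2=n^{-2}\sum_{i,j}h_p(X_i,X_j)$. Given $\alpha\in(0,1)$, we reject the hypothesis $\mathbf{H_0}:Q\in\cF$ if
\begin{equation}\label{test}
 \inf_{P\in\cF}\ n\,S(Q_n,P)^2>\frac{Ld+1}{\alpha}.
\end{equation}

\begin{lemma}\label{power}
The test \eqref{test} has level $\alpha$ for every $n$. Let $\beta,\sigma\in(0,1)$ and $Q\in\cQ$. If $S(Q,P)\ge\sigma$ for all $P\in\cF$ and $n\ge CDd/(\alpha\beta\sigma^2)$, then the test rejects with probability at least $1-\beta$.
\end{lemma}

The proof is in Appendix \ref{proofpower}. Combining the lemma with Theorem \ref{stability} gives the following bound.

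\begin{corollary}\label{upper}
There are constants $C$ and $C'$ with the following property. Let $C\le k\le d^{9/10}$ and $Q\in\cQ$. Suppose that each $P\in\cF$ satisfies $H(Q|P)>Cd/k^2$ or $W_2(Q,P)^2>Cd/k^3$. If $n\ge D\,d^{C'k}/(\alpha\beta)$, then the test \eqref{test} has power at least $1-\beta$ against $Q$.
\end{corollary}

The test depends neither on $k$ nor on the distance in which the alternative is measured.

\subsection{The optimal sample size}

For a distance $\rho$, let $N_\rho(\varepsilon)$ be the smallest $n$ with the following property: for every $P\in\cP$ there is a test of $Q=P$, based on $n$ observations, that has level $1/4$ and power at least $3/4$ against all $Q\in\cQ$ with $\rho(Q,P)\ge\varepsilon$. The test may depend on $P$ in any way.

Similarly, let $N^{r}_\Delta(\varepsilon)$ be the smallest $n$ for which one local test of order $r$ has level $1/4$ for all hypotheses in $\cG$, and power at least $3/4$ for all $P,Q\in\cG$ with $\Delta(Q,P)\ge\varepsilon$. Both requirements refer to every choice of the unnormalized density. We can now state the main result.

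\begin{theorem}\label{main}
There are constants $c,C>0$ such that the following statements hold. The constants depend only on $L$, except that they also depend on $\varepsilon$ in {\rm(b)} and on $r$ in {\rm(d)}.
\begin{itemize}
\item[\rm(a)] If $k=\sqrt d/\varepsilon$ lies in $[C,d^{4/5}]$, then $d^{ck}\le N_{\sqrt H}(\varepsilon)\le d^{Ck}$.
\item[\rm(b)] If $\varepsilon\in(0,1)$ and $d\geq C$, then $d^{c\sqrt d}\le N_{\TV}(\varepsilon)\le d^{C\sqrt d}$.
\item[\rm(c)] If $k=(d/\varepsilon^2)^{1/3}$ lies in $[C,d^{4/5}]$, then $d^{ck}\le N_{W_2}(\varepsilon)\le d^{Ck}$.
\item[\rm(d)] For $k$ as in {\rm(c)}, we have $d^{ck}\le N^r_\Delta(\varepsilon)\le d^{Ck}$, whereas $N_\Delta(\varepsilon)\le\lceil16L/\varepsilon^2\rceil$.
\end{itemize}
The test \eqref{test} attains the four upper bounds that are powers of $d$. The lower bounds remain true if hypotheses and alternatives are restricted to $\cG$.
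\end{theorem}

\begin{proof}
In (b) put $k=\sqrt d$. For the upper bounds, apply Corollary \ref{upper} with $\alpha=\beta=1/4$, $D=1$, and a large constant multiple of $k$ in place of $k$. This multiple is at most $d^{9/10}$ because $d$ is large. In (b) we also use Pinsker's inequality $2\,\TV^2\le H$. In (d) we use $\Delta\le W_2$ and the fact that \eqref{test} is local of order $1$.

For the lower bounds, apply Theorem \ref{lower1} in (a)--(c) and Theorem \ref{lower2} in (d), with the integer part of a small constant multiple of $k$ in place of $k$.

Finally, the first coordinate has variance at most $L$ under every law in $\cP\cup\cQ$ (see Appendix \ref{smoothing} for $\cQ$). Reject if its sample mean differs from its mean under $P$ by at least $\varepsilon/2$. By Chebyshev's inequality, both error probabilities are at most $4L/(n\varepsilon^2)$.
\end{proof}

\begin{example}[\textbf{A fixed error per coordinate}]
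Take $\varepsilon=\eta\sqrt d$ with a small fixed $\eta>0$. The sample size is then polynomial in $d$. The degree of the polynomial has the exact order $\eta^{-2/3}$ for $W_2$ and $\eta^{-1}$ for $\sqrt H$.
\end{example}

\begin{remark}
The same results show that the bounds on $H$ and $W_2$ in Theorem \ref{stability} are sharp up to constants. Apply Theorems \ref{lower1} and \ref{lower2} to the test \eqref{test} with $\alpha=1/4$ and $n=\lfloor d^{ck}\rfloor$. By Lemma \ref{power}, the resulting pairs satisfy $S(Q,P)\le C\sqrt{d/n}$. In particular, for large $d$ there are $P,Q\in\cG$ whose means differ by at least $1$, although $S(Q,P)\le d^{-cd^{1/3}}$.
\end{remark}

\section{Conclusions}

We have determined how accurately Stein's identity must hold in dimension $d$ for two regular laws to be close. This gives the sample complexity of goodness-of-fit testing up to a constant factor in its logarithm. In that sense the ordinary kernel Stein test is an optimal omnibus test. For local tests, however, checking one mean is as hard as testing in Wasserstein distance. With a sample of moderate size, such tests can therefore guarantee a mean only if they use more information on the hypothesis or on the alternative.

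Some questions remain open. We have not identified the constants in the exponents, and ours grow quickly with $L$. We also do not know whether (C3) can be replaced by (C2) for the alternatives.

\appendix
\section{Proofs}

In the proofs of the three theorems, $k$ exceeds a sufficiently large constant. Since $k\le d^{9/10}$, so does $d$. We write $\|\cdot\|_2$ for the $L^2$-norm of a random vector.

\subsection{Gaussian smoothing}\label{smoothing}

Let $\gamma_t$ be the density of $\mathcal N(0,t\,\Id)$. Let $P_t$ and $Q_t$ be the laws with densities $p_t=p*\gamma_t$ and $q_t=q*\gamma_t$. Take $X\sim Q\in\cQ$ and $Y_t=X+B_t$, where $B$ is an independent Brownian motion. Then $Q^{t,y}$ is the law of $X$ given $Y_t=y$, and differentiation gives
\begin{equation}\label{tweedie}
 -\nabla^2\log q_t(y)=t^{-1}\Id-t^{-2}\Cov(Q^{t,y}).
\end{equation}
Let $t\le t_0=1/(2L)$. By (C1), the Hessian of the negative log-density of $Q^{t,y}$ has its eigenvalues in $[t^{-1}-L,\,t^{-1}+L]$. By the Cram\'er--Rao and Poincar\'e inequalities, the eigenvalues of $\Cov(Q^{t,y})$ lie between the reciprocals of these two numbers. Hence, for $t\le t_0$,
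\begin{equation}\label{small}
 \Var\big(g(X)\,|\,Y_t\big)\le2t\,\E\big[|\nabla g(X)|^2\,|\,Y_t\big],\qquad \|\nabla^2\log q_t\|\le2L .
\end{equation}
The second bound uses only (C1), so it holds for $p_t$ as well.

A change of $y$ is an exponential tilt of $Q^{t,y}$. By (C3), the logarithmic Laplace transform of $Q^{t,y}$ therefore has Hessian at most $L\,\Id$, and the centred law has Laplace transform at most $e^{L|\theta|^2/2}$. Let $y=0$ and $t\to\infty$. Fatou's lemma first gives $\Cov(Q)\preceq L\,\Id$, so that the means of $Q^{t,0}$ converge to that of $Q$. It then gives the same bound for the Laplace transform of the centred version of $Q$. Integrating over a Gaussian $\theta$, we obtain $\E\exp\big(|X-\E X|^2/(4L)\big)\le2^{d/2}$. Consequently,
\begin{equation}\label{tail}
 \PP\big(|X-\E X|^2>8Ld\big)\le e^{-d},\qquad \E|X-\E X|^4\le Cd^2 .
\end{equation}

The next lemma adapts Theorem 2.4 of \cite{KP}. We follow their computation but keep the curvature term, which turns the time scale $t$ into $\log(1+t)$.

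\begin{lemma}\label{interpolation}
Let $f:\R^d\to\R^d$ be bounded and continuous, and put $F(t)=\|\E[f(X)|Y_t]\|_2^2$. For each $t\in(0,1]$ there is a $\theta\in[\,ct/\log d,\,1]$ with $F(t)\le F(0)^{1-\theta}F(d)^\theta$.
\end{lemma}

\begin{proof}
We may assume that $f\neq0$. Put $f_t=((fq)*\gamma_t)/q_t$, so that $F(t)=\int|f_t|^2q_t$. This is positive because Gaussian convolution is injective.

Up to powers of $t$, the spatial derivatives of $f_t$ are joint cumulants of $f(X)$ and $X$ under $Q^{t,y}$. The laws $Q^{t,y}$ are uniformly sub-Gaussian, so these derivatives are bounded, locally uniformly in $t>0$. Moreover, $s_{q_t}$ is Lipschitz and $q_t$ has Gaussian decay. This justifies the differentiations and integrations by parts below.

Let $\mathcal L=\operatorname{div}\nabla+s_{q_t}\cdot\nabla$ and $\mathcal D=\partial_t-\frac12\operatorname{div}\nabla-s_{q_t}\cdot\nabla$, and put $M_t=-\nabla^2\log q_t$. The heat equation gives $\mathcal Df_t=0$ and $\frac{\mathrm d}{\mathrm dt}\int g_tq_t=\int(\mathcal Dg_t)q_t$. With summation over the components of $f_t$, we have
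\[
 \mathcal D|f_t|^2=-|\nabla f_t|^2,\qquad
 \mathcal D|\nabla f_t|^2=-|\nabla^2f_t|^2-2\,\nabla f_t\cdot M_t\nabla f_t .
\]
Thus $F'=-\cE$, where $\cE=\int|\nabla f_t|^2q_t=-\int f_t\cdot(\mathcal Lf_t)\,q_t$. Bochner's identity states that $\int|\mathcal Lf_t|^2q_t=\int(|\nabla^2f_t|^2+\nabla f_t\cdot M_t\nabla f_t)\,q_t$. If $M_t\succeq\lambda(t)\Id$, it follows with the Cauchy--Schwarz inequality that
\[
 \cE'\le-\int|\mathcal Lf_t|^2q_t-\lambda\,\cE\le-\frac{\cE^2}{F}-\lambda\,\cE,
 \qquad\text{that is,}\qquad \Big(\frac{\cE}{F}\Big)'\le-\lambda\,\frac{\cE}{F}.
\]
By \eqref{small}, \eqref{tweedie} and (C3), we can take $\lambda(t)=-2L$ for $t\le t_0$ and $\lambda(t)=t^{-1}-Lt^{-2}$ for $t>t_0$. Then
\[
 A=\exp\int_0^\infty\Big(\frac1{1+t}-\lambda(t)\Big)_+\dd t
\]
is finite and depends only on $L$.

Put $J(u)=-\log F(e^u-1)$. Then $J'(u)=(1+t)\cE(t)/F(t)\geq0$ at $t=e^u-1$, and Gronwall's inequality gives $J'(u_2)\le AJ'(u_1)$ for $0<u_1\le u_2$. Let $u=\log(1+t)$ and $U=\log(1+d)$. Integrating $J'(Uv)\le AJ'(uv)$ over $v\in(0,1)$, we get
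\[
 J(u)-J(0+)\ge\frac{u}{AU}\big(J(U)-J(0+)\big).
\]
Since $F(0+)\le F(0)$ by Jensen's inequality, the claim holds with $\theta=u/(AU)$.
\end{proof}

\subsection{Proof of Theorem \ref{stability}}\label{proofstability}

A common translation of $P$ and $Q$ changes nothing, so we assume that $\E X=0$. Write $S=S(Q,P)$ and
\[
 w=s_p-s_q,\qquad \omega(x)=K(x,0),\qquad f=\omega w .
\]
The field $w$ is $2L$-Lipschitz, so $f$ is bounded. Integration by parts gives $S=\|\E[w(X)K(X,\cdot)]\|_{\mathcal H^d}$. Therefore
\begin{equation}\label{Sf}
 |\E f(X)|\le S,\qquad S^2=\E\big[f(X)\cdot f(X')\,e^{X\cdot X'/d}\big].
\end{equation}

\emph{Step 1: preliminary bounds.} Jensen's inequality gives $\E\,\omega(X)\ge e^{-L/2}$. By \eqref{Sf}, we have $|w(0)|\,\E\,\omega(X)\le S+2L\,\E|X|$. Hence, for any value of $S$,
\begin{equation}\label{apriori}
 |w(x)|\le C\big(S+\sqrt d+|x|\big).
\end{equation}
From now on let $S\le d^{-C_1k}\le1$, where $C_1$ is chosen in Step 2. By \eqref{tail}, \eqref{apriori}, $|\nabla w|^2\le4L^2d$ and $|\nabla\omega|\le d^{-1/2}$, we have
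\begin{equation}\label{cut}
 \big\|w(X)\one\{|X|^2>8Ld\}\big\|_2\le C\sqrt d\,e^{-d/4},\qquad \E|\nabla f(X)|^2\le Cd .
\end{equation}

\emph{Step 2: the Fisher information.} Define $F$ as in Lemma \ref{interpolation}. By Jensen's inequality,
\[
 q_d(y)=\gamma_d(y)\,\E\exp\Big(\frac{X\cdot y}{d}-\frac{|X|^2}{2d}\Big)\ge e^{-L/2}\gamma_d(y).
\]
Moreover, $\int\gamma_d(y-x)\gamma_d(y-x')\gamma_d(y)^{-1}\dd y=e^{x\cdot x'/d}$. Together with \eqref{Sf}, this gives
\[
 F(d)=\int\frac{|(fq)*\gamma_d|^2}{q_d}\le e^{L/2}S^2 .
\]
Put $M=\max\{1,F(0)\}$. If $C_1$ is large enough in terms of $L$, Lemma \ref{interpolation} yields
\begin{equation}\label{decay}
 F(t)\le Me^{-2kt},\qquad 0\le t\le1 .
\end{equation}
On the other hand, \eqref{small} and \eqref{cut} give $F(0)-F(t)=\|f(X)-\E[f(X)|Y_t]\|_2^2\le Ctd$ for $t\le t_0$. At $t=1/k$ we obtain $F(0)\le e^{-2}M+Cd/k$. With the abbreviation $\ell=\sqrt{d/k}\geq1$, this means $M\le C\ell^2$. Since $1/\omega\le e^{4L}$ on $\{|x|^2\le8Ld\}$, we conclude from \eqref{cut} that
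\[
 \sqrt{I(Q|P)}=\|w(X)\|_2\le C\ell .
\]

\emph{Step 3: removal of the weight.} The function $\eta=\min\{1/\omega,e^{4L}\}$ is bounded and $Cd^{-1/2}$-Lipschitz, and $|w-\eta f|\le|w|\one\{|x|^2>8Ld\}$. We have
\[
 \E[\eta(X)f(X)|Y_t]=\E[\eta(X)|Y_t]\,\E[f(X)|Y_t]+\Cov\big(\eta(X),f(X)\,|\,Y_t\big).
\]
For $t\le t_0$, \eqref{small} shows that the last term has $L^2$-norm at most $C\sqrt{t/d}\,\|f(X)\|_2$. Let $\tau=(\log k)/k$. Then $\tau\le t_0$ and $\sqrt{\tau/d}\le1/k$. Thus \eqref{cut} and \eqref{decay} imply
\begin{equation}\label{wdecay}
 \|\E[w(X)|Y_t]\|_2\le C\ell\,\big(e^{-kt}+k^{-1}\big),\qquad 0\le t\le\tau .
\end{equation}

\emph{Step 4: the smoothed scores.} Let $w_t=s_{p_t}-s_{q_t}$ and $j(t)=\|w_t(Y_t)\|_2=I(Q_t|P_t)^{1/2}$. The heat equation gives $(\partial_t-\frac12\operatorname{div}\nabla)s_{p_t}=(\nabla^2\log p_t)\,s_{p_t}$. Since $q_tw_t=q_ts_{p_t}-\nabla q_t$, it follows that
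\[
 \big(\partial_t-\tfrac12\operatorname{div}\nabla\big)(q_tw_t)=(\nabla^2\log p_t)\,q_tw_t .
\]
Densities satisfying (C1) are bounded by $(L/2\pi)^{d/2}$. Together with \eqref{small}, this shows that $q_tw_t$ is continuous on $[0,\tau]\times\R^d$, and that it and the right-hand side grow at most linearly in space. Duhamel's formula therefore applies. After division by $q_t$, it reads
\[
 w_t(Y_t)=\E[w(X)|Y_t]+\int_0^t\E\big[\nabla^2\log p_v(Y_v)\,w_v(Y_v)\,\big|\,Y_t\big]\dd v .
\]
Hence $j(t)\le\|\E[w(X)|Y_t]\|_2+2L\int_0^tj(v)\dd v$. By \eqref{wdecay} and Gronwall's inequality, $j(t)\le C\ell(e^{-kt}+k^{-1})$ on $[0,\tau]$. In particular,
\begin{equation}\label{jbound}
 j(\tau)+\int_0^\tau j(t)\dd t\le\frac{C\ell}{k}.
\end{equation}

\emph{Step 5: transport and entropy.} The law $P_\tau$ is the image of $P\otimes\gamma$ under a $\sqrt2$-Lipschitz map. With \eqref{small}, it therefore satisfies (C1) and (C2) with $2L$ in place of $L$. By \eqref{ov}, $W_2(Q_\tau,P_\tau)\le2L\,j(\tau)$.

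The heat equations for $q_t$ and $p_t$ are the continuity equations of the velocity fields $-\frac12s_{q_t}$ and $-\frac12s_{p_t}$, which are $L$-Lipschitz on $[0,\tau]$. Start from an optimal coupling $(V_\tau,V'_\tau)$ of $Q_\tau$ and $P_\tau$, and run the two flows backwards in time. Then $V_t\sim Q_t$ and $V'_t\sim P_t$, and
\[
 \|V_t-V'_t\|_2\le\|V_\tau-V'_\tau\|_2+\int_t^\tau\Big(L\|V_v-V'_v\|_2+\tfrac12j(v)\Big)\dd v .
\]
Gronwall's inequality and \eqref{jbound} give $W_2(Q,P)\le C\ell/k$. The second inequality in \eqref{ov} and Step 2 now give $H(Q|P)\le C\ell^2/k$. As $\ell^2=d/k$, all three bounds are proved. \qed

\subsection{Proof of Lemma \ref{power}}\label{proofpower}

If the sample comes from $P\in\cF$, then $\E\,h_p(X_1,X_2)=0$. Integration by parts gives
\[
 n\,\E\,S(Q_n,P)^2=1+\E|s_p(X_1)|^2=1-\E\operatorname{tr}\nabla^2\log p(X_1)\le1+Ld .
\]
Markov's inequality yields the level.

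Now let the sample come from $Q\in\cQ$. Let $(e_j)$ be an orthonormal basis, in $L^2(Q;\R^d)$, of the span of the scores, and put
\[
 V^2=\Big\|\int\nabla_xK(x,\cdot)\dd(Q_n-Q)(x)\Big\|_{\mathcal H^d}^2+\sum_j\Big\|\int e_j(x)K(x,\cdot)\dd(Q_n-Q)(x)\Big\|_{\mathcal H^d}^2 .
\]
Both $K(x,\cdot)$ and $\nabla_xK(x,\cdot)$ have norm $1$, so $\E V^2\le(D+1)/n$. By \eqref{apriori} and $\E|s_q(X)|^2\le Ld$, every $P\in\cF$ satisfies
\[
 |S(Q_n,P)-S(Q,P)|\le\big(1+\|s_p(X)\|_2\big)V\le C\big(S(Q,P)+\sqrt d\big)V .
\]
With probability at least $1-\beta$ we have $V^2\le(D+1)/(n\beta)$. If the constant in the lemma is large enough, then $S(Q_n,P)\ge S(Q,P)/2\ge\sigma/2$ for all $P\in\cF$ on this event, and $n\sigma^2/4>(Ld+1)/\alpha$. \qed

\subsection{Random potentials}\label{random}

Fix an integer $m\geq1$. From here on, constants depend only on $m$. Let
\[
 \ell=\sqrt{d/k},\qquad b=c_0\sqrt d/k,\qquad \delta=d^{-k/80},\qquad n\le\delta^{-1/5},
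\]
where $c_0\in(0,1]$ is the constant fixed in Lemma \ref{repair}. Note that $b\sqrt d=c_0\ell^2$ and $2\le\ell\le\sqrt d/12$. Because $k$ is large, $\delta$ is smaller than any fixed negative power of $d$.

Write $x=(u,z)\in\R\times\R^{d-1}$, and put
\[
 \pi(z)=\frac{(1,z)}{\sqrt{1+|z|^2}},\qquad R(z,z')=\pi(z)\cdot\pi(z').
\]
For $j=1,\dots,m$ let $\xi_j(z)=\langle T_j,\pi(z)^{\otimes jk}\rangle$, where all entries of the tensors $T_j$ are independent and standard normal. The $\xi_j$ are independent centred Gaussian fields with covariances $R^{jk}$. We call
\[
 \Psi(x)=a_0(u)+\sum_{j=1}^ma_j(u)\,\xi_j(z)
\]
\emph{admissible} if the $a_j$ are deterministic and smooth, all their derivatives are bounded, and
\[
 |a_0^{(i)}|\le b^2\ell^{-i},\qquad |a_j^{(i)}|\le2^{m+1}b\,\ell^{-i}\qquad(i=0,1,2,\ \ j\geq1).
\]
For admissible $\Psi$ we use the following notation:
\begin{itemize}
\item $\Gamma(x,x')$ is the covariance of $\Psi(x)$ and $\Psi(x')$;
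\item $\nu$ is the random law proportional to $e^{\Psi}\gamma$;
\item $\mu$ is the deterministic law proportional to $(\E e^{\Psi})\gamma=\exp\big(a_0+\frac12\sum_{j\ge1}a_j^2\big)\gamma$;
\item $\Lambda=e^\Psi/\E e^\Psi$ and $\cZ=\int\Lambda\dd\mu$, so that $\nu=\cZ^{-1}\Lambda\mu$.
\end{itemize}
Under $\mu$, the component $z$ is standard normal.

We compare two joint laws of the fields and a sample $X_i=(U_i,Z_i)$, $i\le n$. In the \emph{true model}, we draw the fields first and then an independent sample from $\nu$. In the \emph{planted model}, we first draw an independent sample from $\mu$, and then add $\sum_ia_j(U_i)R(Z_i,\cdot)^{jk}$ to an independent copy of each $\xi_j$.

\begin{lemma}\label{planting}
Let $\Psi$ be admissible. Every $g\in L^2(\mu)$ satisfies
\begin{equation}\label{variance}
 \E\Big(\int g\Lambda\dd\mu-\int g\dd\mu\Big)^2\le\delta^2\int g^2\dd\mu .
\end{equation}
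The total variation distance between the true and the planted model is at most $d^{-2}$.
\end{lemma}

\begin{proof}
Let $z,z'$ be independent and standard normal. Except with probability $Ce^{-cd}$, both have squared norm at least $d/4$. In that case $|R|\le4/d+2|z\cdot z'|/(\sqrt d\,|z'|)$, and $z\cdot z'/|z'|$ is standard normal. Thus
\begin{equation}\label{overlap}
 \PP\big(|R(z,z')|>v\big)\le Ce^{-cdv^2},\qquad v>0 .
\end{equation}
We have $|\Gamma|\le Cb^2|R|^k\le Cb^2R^2$ and $b^2\le d/k^2$. By \eqref{overlap} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gamma}
 \iint\Gamma^2e^{2|\Gamma|}\dd\mu\dd\mu\le Cd^2\big(\E R^{4k}\big)^{1/2}\big(\E e^{Cb^2R^2}\big)^{1/2}\le Cd^2\Big(\frac{Ck}{d}\Big)^k\le\delta^4 .
\end{equation}
Since $\E[\Lambda(x)\Lambda(x')]=e^{\Gamma(x,x')}$, the left-hand side of \eqref{variance} equals $\iint g(x)g(x')(e^\Gamma-1)\dd\mu\dd\mu$. So \eqref{variance} follows from \eqref{gamma} and the Cauchy--Schwarz inequality.

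By the Cameron--Martin formula, the density of the planted model with respect to the true model is $\cZ^n\exp\big(-\sum_{i<l}\Gamma(X_i,X_l)\big)$. The total variation distance is the mean, in the true model, of the positive part of one minus this density. It is therefore at most
\[
 \PP\big(\cZ<\tfrac12\big)+n\,\E|\cZ-1|+\binom n2\,\E\Big[\one\{\cZ\ge\tfrac12\}\iint|\Gamma|\dd\nu\dd\nu\Big].
\]
The last expectation is at most $4\iint|\Gamma|e^\Gamma\dd\mu\dd\mu\le4\delta^2$. By \eqref{variance} with $g=1$, the sum is at most $4\delta^2+n\delta+2n^2\delta^2\le d^{-2}$.
\end{proof}

The law $\nu$ need not be log-concave. We repair it by changing $\Psi$ on a set of negligible mass. For this we use the extension theorem of \cite{W}, in the form given by \cite{ALM}, Section 1 and Theorem 3.4. Suppose that a differentiable function $\Psi$ satisfies
\begin{equation}\label{whitney}
\begin{split}
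 |\Psi(x')-\Psi(x)-\nabla\Psi(x)\cdot(x'-x)|&\le M|x'-x|^2,\\
 |\nabla\Psi(x')-\nabla\Psi(x)|&\le M|x'-x|
\end{split}
\end{equation}
for all $x,x'$ in a set $E\subset\R^d$. Then there is a function on $\R^d$ that agrees with $\Psi$ on $E$ and has a $C_*M$-Lipschitz gradient. Here $C_*$ is an absolute constant, independent of $d$.

\begin{lemma}\label{repair}
If $c_0$ is small enough, there is a closed set $G\subset\R^d$, depending only on the fields, with the following property. For each admissible $\Psi$, with probability at least $1-d^{-2}$, there is a smooth function $\widetilde\Psi$ such that
\begin{itemize}
\item[\rm(i)] $\widetilde\Psi=\Psi$ on a neighbourhood of $G$, and $|\nabla\Psi|\le C\ell$ on $G$;
\item[\rm(ii)] $\|\nabla^2\widetilde\Psi\|\le1/2$, so that the law $\widetilde\nu$ proportional to $e^{\widetilde\Psi}\gamma$ belongs to $\cG$;
\item[\rm(iii)] $\nu(G^c)$, $\widetilde\nu(G^c)$ and $\TV(\nu,\widetilde\nu)$ are at most $e^{-cd}$.
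\end{itemize}
\end{lemma}

\begin{proof}
\emph{Derivatives of the fields.} Let $|z|\ge\sqrt d/4$ and $i\le3$. Then $\|\nabla^i\pi(z)\|\le Cd^{-i/2}$. An $i$-th derivative of $\pi^{\otimes jk}$ in unit directions is a sum over the partitions of the $i$ differentiations into blocks, where different blocks act on different factors. First derivatives of $\pi$ are orthogonal to $\pi$. So, once the positions of the blocks of size at least two are fixed, terms with different sets of positions for the singletons are orthogonal. A partition with $i_1$ singletons and $i_2$ larger blocks thus contributes a tensor of norm at most $Ck^{i_1/2+i_2}d^{-i/2}\le C\ell^{-i}$. Therefore
\begin{equation}\label{sd}
 \Var\big(\nabla^i\xi_j(z)[v_1,\dots,v_i]\big)\le C\ell^{-2i}\qquad\text{for unit vectors }v_1,\dots,v_i .
\end{equation}

Consider a ball of radius $\ell$ whose centre has norm at least $\sqrt d/3$, and let $i\le2$. By \eqref{sd}, the Gaussian process $\ell^i\nabla^i\xi_j(z)[v_1,\dots,v_i]$, indexed by this ball and by unit vectors, has bounded variance. Its canonical metric is at most $C$ times the Euclidean metric in the variables $(z/\ell,v_1,\dots,v_i)$. By Dudley's bound, its supremum has mean at most $C\sqrt d$. By the Borell--TIS inequality, the supremum exceeds $CN\sqrt d$ with probability at most $e^{-4N^2d}$, for every $N\geq1$ [see \cite{AT}, Theorems 1.3.3 and 2.1.1].

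For fixed $z$ and $N=1,2,\dots$, the set $\{z':|z'|\ge\sqrt d/3,\ |z'-z|\le N\ell\}$ is covered by $(3N)^d$ such balls. A union bound shows that, except with probability $Ce^{-d}$,
\begin{equation}\label{good}
 \ell^i\|\nabla^i\xi_j(z')\|\le C_2\sqrt d\,\Big(1+\frac{|z'-z|}{\ell}\Big)\qquad\text{for all }|z'|\ge\frac{\sqrt d}{3},\ \ i\le2,\ \ j\le m .
\end{equation}
Weighting the law of the fields with $\Lambda(u,z)$ adds $a_j(u)R(z,\cdot)^{jk}$ to $\xi_j$. By \eqref{sd} and the Cauchy--Schwarz inequality, the $i$-th derivative of this shift has norm at most $Cb\ell^{-i}\le C\sqrt d\,\ell^{-i}$ on $\{|z'|\ge\sqrt d/3\}$. After enlarging $C_2$, the probability bound for \eqref{good} therefore holds under the weighted law as well. The constant $C_2$ depends neither on $\Psi$ nor on $c_0$.

Let $G$ be the set of all $(u,z)$ that satisfy \eqref{good} and $\sqrt d/2\le|z|\le2\sqrt d$. We have shown that $\E\int_{G^c}\Lambda\dd\mu\le Ce^{-cd}$. By Markov's inequality and \eqref{variance}, we have $\nu(G^c)\le e^{-cd}$ with probability at least $1-d^{-2}$. We work on this event.

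\emph{Extension.} Let $G_1$ and $G_2$ be the sets of points within distance $1$ and $2$ of $G$. For $x\in G_2$ and $x'=(u',z')$ with $|z'|\ge\sqrt d/3$, the product rule and $b\sqrt d=c_0\ell^2$ give
\[
 \|\nabla^i\Psi(x')\|\le Cc_0\,\ell^{2-i}\Big(1+\frac{|x'-x|}{\ell}\Big),\qquad i=0,1,2 .
\]
This gives the gradient bound in (i). It also implies \eqref{whitney} on $E=G_2$ with $M=Cc_0$. Indeed, if $|x'-x|\le\ell$, we use the bound for $i=2$ along the segment from $x$ to $x'$, which stays in $\{|z'|\ge\sqrt d/3\}$. If $|x'-x|>\ell$, we estimate each term of \eqref{whitney} separately, using the bounds for $i=0,1$.

Fix $c_0$ so that $C_*M\le1/4$, and let $\Psi^*$ be the extension. Let $\kappa$ be a smooth probability density supported in a ball of radius less than $1$ about the origin, and put
\[
 \widetilde\Psi=\Psi+(\Psi^*-\Psi)*\kappa .
\]
This function is smooth and equals $\Psi$ on $G_1$. The third derivatives of $\Psi$ are bounded on $\R^d$, so $\|\nabla^2\Psi-\nabla^2\Psi*\kappa\|\le1/4$ if the radius is small enough. This proves (i) and (ii).

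\emph{Mass outside $G$.} Apply the Poincar\'e inequality of $\widetilde\nu$ to the function $(1-\operatorname{dist}(\cdot,G))_+$. This gives $\widetilde\nu(G)\,\widetilde\nu(G_1^c)\le2\,\widetilde\nu(G_1\setminus G)$. The measures $\nu$ and $\widetilde\nu$ are proportional on $G_1$, so
\[
 \widetilde\nu(G^c)\le3\,\frac{\widetilde\nu(G_1\setminus G)}{\widetilde\nu(G)}=3\,\frac{\nu(G_1\setminus G)}{\nu(G)}\le6\,\nu(G^c).
\]
Since $\nu$ and $\widetilde\nu$ have the same conditional law on $G$, (iii) follows.
\end{proof}

Below we average only over the unrepaired laws and repair a single realization. Measurability of $\widetilde\Psi$ as a function of the fields is therefore not needed.

\subsection{Proof of Theorem \ref{lower1}}\label{prooflower1}

Take $m=1$ and $\Psi=b\,\xi_1$. Then $\mu=\gamma$, so the sample has law $\gamma^{\otimes n}$ in the planted model. By Lemma \ref{planting}, the mean of $\E_\nu\phi$ over the field is at most $\E_\gamma\phi+d^{-2}$.

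Let $\Lambda'$ and $\cZ'$ belong to the admissible potential $\Psi/2$, so that $\sqrt\Lambda=e^{-b^2/8}\Lambda'$. By \eqref{variance}, with probability at least $1-3d^{-2}$, the conclusions of Lemma \ref{repair} hold and both $\cZ$ and $\cZ'$ are within $d\delta$ of $1$. This event contains a realization with $\E_\nu\phi\le\E_\gamma\phi+Cd^{-2}$. Fix it, and put $Q=\widetilde\nu\in\cG$. Since $\log n\le d^{9/10}\log d$, we get
\[
 \E_Q\phi\le\E_\nu\phi+ne^{-cd}\le\E_\gamma\phi+1/d .
\]

Let $\mathcal A$ be the Hellinger affinity of $Q$ and $\gamma$, that is, the integral of the geometric mean of their densities. The affinity of $\nu$ and $\gamma$ is $e^{-b^2/8}\cZ'/\sqrt{\cZ}$, and the two affinities differ by at most $\sqrt{2\,\TV(\nu,Q)}$. As $c_0^2/d\le b^2\le d/k^2$, we obtain
\[
 \mathcal A\le e^{-b^2/8}(1+3d\delta)+2e^{-cd/2}\le e^{-b^2/10}.
\]
Hence $H(Q|\gamma)\ge-2\log\mathcal A\ge b^2/5$ and $\TV(Q,\gamma)\ge1-\mathcal A\geq1-e^{-b^2/10}$.

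The function $|\nabla\widetilde\Psi|$ is $\frac12$-Lipschitz, so its variance under $Q$ is at most $\frac12$. It is at most $C\ell$ on $G$, and $Q(G)\ge\frac12$. Therefore $I(Q|\gamma)=\int|\nabla\widetilde\Psi|^2\dd Q\le C\ell^2$. By \eqref{ov} for the log-concave law $\gamma$,
\[
 W_2(Q,\gamma)\ge\frac{H(Q|\gamma)}{\sqrt{I(Q|\gamma)}}\ge\frac{cb^2}{\ell}=c\,c_0^2\,\frac{\sqrt d}{k^{3/2}} .
\]
This proves the theorem for $n\le d^{k/400}$. \qed

\subsection{Proof of Theorem \ref{lower2}}\label{prooflower2}

Take $m=r+1$. Define $\lambda_1,\dots,\lambda_m$ by $\sum_j\lambda_jv^j=1-(1-v)^m$, so that $\sum_j\lambda_j=1$ and $|\lambda_j|\le2^m$. Put $a(u)=b\sin(u/\ell)$ and $\xi=\sum_j\xi_j$. Consider the admissible potentials
\[
 \Psi_1=a(u)\big(\xi(z)+b\big),\qquad \Psi_2=a(u)\,\xi(z),\qquad \Psi_3=a(u)\,\xi(z)+b\sum_j\lambda_j\xi_j(z),
\]
and index the associated objects accordingly. For a suitable realization we shall take
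\[
 P'=\widetilde\nu_1,\quad P=\widetilde\nu_2,\quad Q=\widetilde\nu_3,\qquad
 \bar p'=e^{\widetilde\Psi_1-|x|^2/2},\quad \bar p=e^{\widetilde\Psi_2-|x|^2/2}.
\]
Since $\sum_j\lambda_j=1$, the laws $\mu_1$ and $\mu_3$ coincide. Both are proportional to $e^{\psi(u)}\gamma$ with $\psi=ba+ma^2/2$. The law $\mu_2$ is proportional to $e^{ma^2/2}\gamma$.

\emph{Step 1: the two experiments are close.} For a function $g$ of $z$, let $\mathcal Jg$ be the vector of all its partial derivatives of orders $0,\dots,r$ at the points $Z_1,\dots,Z_n$. This vector has at most $nd^r$ entries. In the first experiment we sample from $\nu_1$ and record the sample together with $\mathcal J(\xi+b)$. In the second we sample from $\nu_3$ and record the sample together with $\mathcal J\xi$. We claim that the laws of the two records, averaged over the fields, have total variation distance at most $4d^{-2}$.

By Lemma \ref{planting}, we may pass to the two planted models at a cost of $2d^{-2}$. In both of them the sample has law $\mu_1^{\otimes n}$. Given the sample, the two recorded vectors are Gaussian with the same covariance matrix $\Sigma$. Their means differ by
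\[
 v=b\,\mathcal J\Big(1-\sum_{i=1}^n\chi_i\Big),\qquad\text{where }\ \chi_i=\sum_j\lambda_jR(Z_i,\cdot)^{jk}=1-\big(1-R(Z_i,\cdot)^k\big)^m .
\]
By \eqref{overlap}, except with probability $Cn^2\exp(-cd^{19/20})\le d^{-2}$, we have $|Z_i|\le2\sqrt d$ for all $i$ and $|R(Z_i,Z_l)|\le d^{-1/40}$ for all $i\ne l$. Assume this. For $i\ne l$, every partial derivative of $R^{jk}$ at $(Z_i,Z_l)$, of order at most $r$ in each argument, is then bounded by
\[
 (Ck)^{2r}d^{-(k-2r)/40}\le\delta .
\]
The function $1-\chi_i$ and all its derivatives up to order $r$ vanish at $Z_i$. Consequently $|v|\le d^Cn^{3/2}\delta$. For the same reason as above, the part of $\Sigma$ outside the $n$ diagonal blocks has operator norm at most $d^Cn\delta$.

Next we bound the diagonal block at a point $z$ with $|z|\le2\sqrt d$ from below. Put
\[
 e(z')=R(z,z')^{k-r}\big(1+|z'|^2\big)^{-r/2}.
\]
If $h$ is a polynomial of degree at most $r$, then $eh=\langle T,\pi^{\otimes k}\rangle$ for a tensor $T=\pi(z)^{\otimes(k-r)}\otimes T'$ whose norm is the Euclidean norm of the coefficients of $h$. All partial derivatives of $1/e$ at $z$ up to order $r$ are at most $d^C$ in absolute value. Given a unit vector of prescribed derivatives at $z$, let $g$ be the polynomial of degree at most $r$ that has them. Let $h$ be the Taylor polynomial of order $r$ of $g/e$ at $z$. Then $eh$ has the prescribed derivatives, and $|T|\le d^C$.

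Thus the linear map from $T_1$ to the derivatives of $\xi_1$ at $z$ has a right inverse of norm at most $d^C$. The covariance matrix of these derivatives is therefore at least $d^{-2C}\Id$, and adding the independent fields $\xi_2,\dots,\xi_m$ only increases it. Since $n\le\delta^{-1/5}$, we obtain $\Sigma\succeq d^{-C}\Id$ with a new constant $C$. The two Gaussian laws have total variation distance at most $|\Sigma^{-1/2}v|\le d^C\delta^{7/10}\le d^{-2}$. This proves the claim.

\emph{Step 2: the means differ.} Under $\mu_2$, the coordinate $u$ is symmetric and has mean $0$. Let $U$ have the law of $u$ under $\mu_3$, and put
\[
 \vartheta=\psi'(0)=b^2/\ell=c_0^2\sqrt d\,k^{-3/2}.
\]
We have $|\psi'|\le C\vartheta$ and $|\psi''|\le C\vartheta/\ell$. Integration by parts gives $\E U=\E\psi'(U)$ and $\E U^2=1+\E[U\psi'(U)]$. The second identity implies $\|U\|_2\le1+C\vartheta$. The first then gives
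\[
 |\E U-\vartheta|\le C\,\frac{\vartheta}{\ell}\,(1+\vartheta)\le\frac\vartheta2 ,
\]
because $1/\ell$ and $\vartheta/\ell=c_0^2/k$ are small. In the same way, the fourth moment of $u$ is at most $d^C$ under $\mu_2$ and $\mu_3$.

Apply \eqref{variance} with $g=1$, $g=u$ and $g=u^2$. With probability at least $1-Cd^{-2}$, we have for $i=2,3$
\[
 \Big|\int u\dd\nu_i-\int u\dd\mu_i\Big|\le d^C\delta,\qquad \int u^2\dd\nu_i\le d^C .
\]
Let $\Omega_0$ be the event that these bounds hold, and that the conclusions of Lemma \ref{repair} hold for all three potentials. Then $\PP(\Omega_0)\ge1-Cd^{-2}$.

On $\Omega_0$, the variance of $u$ under $\widetilde\nu_i$ is at most $2$, and $\TV(\nu_i,\widetilde\nu_i)\le e^{-cd}$. Hence the median and the second moment of $u$ under $\widetilde\nu_i$ are also at most $d^C$ in absolute value. By a maximal coupling and the Cauchy--Schwarz inequality, the means of $u$ under $\nu_i$ and $\widetilde\nu_i$ differ by at most $d^Ce^{-cd/2}$. Since $\vartheta\ge c_0^2/d$, we conclude that $\Delta(\widetilde\nu_3,\widetilde\nu_2)\ge\vartheta/4$ on $\Omega_0$.

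\emph{Step 3: choice of a realization.} Near $G$ we have $\log\bar p'=a(u)(\xi+b)-|x|^2/2$ and $\log\bar p=a(u)\xi-|x|^2/2$. So there is one test $\phi^*$, a function of the record alone, with the following property. Whenever all observations lie in $G$, it equals $\phi_{\bar p'}$ in the first experiment and $\phi_{\bar p}$ in the second.

Let $e_1$ and $e_2$ be the conditional expectations of $\phi^*$, given the fields, in the two experiments. By Step 1, $\E(e_2-e_1)\le4d^{-2}$. As $|e_2-e_1|\le1$, some realization in $\Omega_0$ has $e_2-e_1\le Cd^{-2}$. For this realization, Lemma \ref{repair}\,(iii) gives
\[
 \E_Q\,\phi_{\bar p}-\E_{P'}\,\phi_{\bar p'}\le e_2-e_1+4ne^{-cd}\le\frac1d .
\]
By Step 2, $\Delta(Q,P)^2\ge\vartheta^2/16=c\,d/k^3$. \qed

\end{document}
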